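\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Matroids on 10 points]{Matroids on 10 points and the singularities of their realization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The realization space of a matroid is the scheme of point configurations with prescribed linear dependencies, up to projective equivalence. We complete the determination of the ranks and sizes in which this scheme can be singular over $\C$, settling the $13$ cases left open by Corey and Luber. For $2\le d\le n-2$, all matroids of rank $d$ on $n$ points have smooth realization spaces if and only if $(d-2)(n-d-2)\le 6$. The smallest singular examples and the smallest non-reduced examples both have $10$ points. We also show that the open Grassmannian $\Gr^\circ(d,n)$ is not sch\"on when $(d-2)(n-d-2)\ge 7$. The proofs rest on two configurations of $10$ points in $\PP^3$, whose realization spaces we compute by hand.
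\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}\label{def_realization}
Let $M$ be a matroid of rank $d$ on a set $E$ of $n$ \emph{points}, and let $R$ be a commutative $\C$-algebra. Given vectors $(v_i)_{i\in E}$ in $R^d$ and a $d$-subset $I\subseteq E$, write $[I]$ for the determinant of the vectors indexed by $I$. The vectors form a \emph{realization} of $M$ over $R$ if $[I]$ is a unit for every basis $I$ of $M$, and $[I]=0$ for every other $d$-subset $I$. Two realizations are \emph{equivalent} if one is obtained from the other by applying an element of $\GL_d(R)$ and multiplying each vector by a unit.

The \emph{realization space} $\mc R(M)$ is the affine $\C$-scheme whose $R$-points are the equivalence classes of realizations of $M$ over $R$.
\end{defn}

For example, the matroid of four distinct points on a line has realization space $\A^1\smallsetminus\{0,1\}$, with the cross-ratio as coordinate. In general $\mc R(M)$ is cut out by determinants, and it may be empty, reducible, or non-reduced. We recall its construction in Section~\ref{sec_reduction}. Up to a torus factor, it is the stratum of the Grassmannian on which the nonzero Pl\"ucker coordinates are those indexed by the bases of $M$. The next definition concerns the open stratum.

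\begin{defn}\label{def_schon}
The \emph{open Grassmannian} $\Gr^\circ(d,n)$ is the locus in the Grassmannian of $d$-planes in $\C^n$ where no Pl\"ucker coordinate vanishes. It is a closed subvariety of the dense torus of Pl\"ucker space. It is \emph{sch\"on} if all of its initial degenerations are smooth.
\end{defn}

Sch\"on varieties were introduced by Tevelev \cite{Tevelev}, and this characterization is due to Helm and Katz \cite{HelmKatz}. Their tropical compactifications have toroidal singularities.

Corey and Luber proved by computer that $\mc R(M)$ is smooth when $M$ has rank $3$ and at most $11$ points, or rank $4$ and at most $9$ points. They also found singular examples of rank $3$ on $12$ points \cite{CL}. One of their $12$-point matroids has a non-reduced realization space, as recorded by K\"uhne and Larson \cite{KL}. To our knowledge, no smaller singular example was known in any rank. Up to duality, this left $13$ pairs $(d,n)$ for which the existence of a singular realization space was open \cite[Section~1]{CL}, namely those with
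\[
4\le d\le n-d\le 8\qquad\text{and}\qquad n\ge 10.
\]
In this article, we settle all of them.

\begin{thm}\label{thm_main}
Let $2\le d\le n-2$.
\begin{enumerate}
\item There is a matroid of rank $d$ on $n$ points with singular realization space if and only if $(d-2)(n-d-2)\ge 7$.
\item If $(d-2)(n-d-2)\ge 7$ and $(d,n)\ne(5,10)$, then there is a matroid of rank $d$ on $n$ points with non-reduced realization space.
\item If $(d-2)(n-d-2)\ge 7$, then $\Gr^\circ(d,n)$ is not sch\"on.
\end{enumerate}
In particular, the least number of points needed for a singular realization space is $10$, and so is the least number needed for a non-reduced one.
\end{thm}

The ``only if'' direction of (1), and the cases of rank or corank $3$, are the work of Corey and Luber just described. Our contribution is in rank and corank at least $4$, and it uses no computer calculation.

Part (3) answers $13$ of the $18$ cases of \cite[Question~1.5]{CL}, which asks which of the remaining open Grassmannians are sch\"on. It is known that $\Gr^\circ(d,n)$ is sch\"on when $(d-2)(n-d-2)\le 3$ \cite{Tevelev,Luxton,Corey,CL8}. We do not decide the five pairs in between, nor whether the exception in (2) is necessary; see Section~\ref{sec_q}.

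The context for these results is Mn\"ev's universality theorem \cite{Mnev}. In its scheme-theoretic form \cite{Lafforgue,LeeVakil}, it says that every singularity of finite type over $\Z$ appears, up to smooth factors, on the realization space of a matroid of rank $3$. The proof encodes a system of equations one arithmetic operation at a time, and it uses many points even for a node. Theorem~\ref{thm_main} locates the first singularity in each rank. The following examples mark the threshold.

\begin{thm}\label{thm_examples}
\leavevmode
\begin{enumerate}
\item There are matroids of rank $4$ and of rank $5$ on $10$ points whose realization spaces are isomorphic to an open neighborhood of the node $(-1,-1)$ in the plane curve
\[
(\alpha-\beta)(\alpha\beta-1)=0.
\]
\item There is a matroid of rank $4$ on $10$ points whose realization space is isomorphic to
\[
\Spec \frac{\C[t]}{(t^2+t+1)^2}.
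\]
\end{enumerate}
\end{thm}

\subsection{Proof outline}
Duality and parallel extension do not change the realization space, so it is enough to find examples with $10$ points in ranks $4$ and $5$. A $\Delta$--$Y$ exchange turns a rank $4$ example containing three collinear points into a rank $5$ example. We therefore work in $\PP^3$.

The first configuration has five points on each of two planes. None of the points lies on the common line of the planes. Nevertheless, the matroid records when a line in one plane and a line in the other meet there. We use this to mark four points on the common line. Each set of five points depends on one parameter, and the cross-ratio of the marked points is a function of degree $2$ in that parameter. Equating two copies of this function produces a node at its critical point.

The second configuration has a symmetry of order $3$. It can be built from a rigid triangular prism and a point moving on a line, and its last coplanarity is an equation of degree $4$ on that line. The symmetry forces this quartic to be a square.

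Finally, we identify one initial degeneration of $\Gr^\circ(d,n)$ with an open subset of the normal cone to a given matroid stratum. This transfers our singularities to initial degenerations.

\subsection{Road map}
Section~\ref{sec_reduction} collects the reductions. Section~\ref{sec_configs} treats the two configurations and proves Theorems~\ref{thm_main} and~\ref{thm_examples}. Section~\ref{sec_q} lists some open questions. The appendix contains the argument about initial degenerations.

\section{Reduction to 10 points}\label{sec_reduction}

In this section, we construct $\mc R(M)$ and describe three operations on matroids that preserve it. The operations are standard. We give proofs over an arbitrary $\C$-algebra because the scheme structure matters here. Our reference for matroids is \cite{Oxley}. A $d$-subset that is not a basis is called a \emph{nonbasis}.

Fix a basis $B$ of $M$, and write a realization as a $d\times n$ matrix. After applying a unique element of $\GL_d(R)$, the columns indexed by $B$ form the identity matrix. The other entries are
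\[
x_{bi}=\pm[B-b+i],\qquad b\in B,\ i\in E\smallsetminus B,
\]
where $B-b+i$ denotes $(B\smallsetminus\{b\})\cup\{i\}$.

\begin{defn}
The \emph{matroid stratum} $\Gr(M)$ is the subscheme of $\A^{d(n-d)}$, with coordinates $x_{bi}$, obtained by inverting $[I]$ for each basis $I$ and setting $[I]=0$ for each nonbasis $I$.
\end{defn}

On $\Gr(M)$, each $x_{bi}$ is either zero or a unit. The units are the edges of a bipartite graph on $E$; choose a spanning forest $F$ of this graph. By scaling rows and columns, we can make all entries in $F$ equal to $1$. The scalings that keep these entries equal to $1$ are constant on each component of the graph, so they fix the whole matrix. Thus $\mc R(M)$ is the closed subscheme of $\Gr(M)$ where the entries in $F$ equal $1$, and
\begin{equation}\label{eq_torus}
\Gr(M)\cong \mc R(M)\times \G_m^{\#F}.
\end{equation}
This agrees with the scheme structure used in \cite[Section~2]{CL}. To identify $\mc R(M)$ with another affine scheme, it suffices to give a bijection on $R$-points that is natural in $R$.

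\begin{lemma}\label{lemma_circuit}
Let $(v_i)$ be a realization of $M$ over $R$, and let $C$ be a circuit of $M$. The vectors indexed by $C$ satisfy a linear relation whose coefficients are all units. Every linear relation among them is a multiple of this one.
\end{lemma}

\begin{proof}
Choose $i\in C$ and a basis $B$ containing $C-i$. By Cramer's rule, the coefficient of $v_b$ in the expansion of $v_i$ is $\pm[B-b+i]/[B]$. This is a unit if $b\in C$ and zero otherwise. The second claim holds because the vectors indexed by $C-i$ are part of a basis of $R^d$.
\end{proof}

\begin{lemma}\label{lemma_grow}
Let $M$ be a matroid of rank $d$ on $n$ points, where $0<d<n$.
\begin{enumerate}
\item The dual matroid $M^*$ satisfies $\mc R(M^*)\cong\mc R(M)$.
\item If $d'\ge d$ and $n'-d'\ge n-d$, then there is a matroid $M'$ of rank $d'$ on $n'$ points with $\mc R(M')\cong\mc R(M)$.
\end{enumerate}
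\end{lemma}

\begin{proof}
Complementary maximal minors of $(\mathrm{Id}\mid X)$ and $(X^{T}\mid \mathrm{Id})$ agree up to sign, which proves (1). For (2), add a point parallel to a point of $M$ that is not a loop. By Lemma~\ref{lemma_circuit}, the new vector must be a unit multiple of the old one, and any unit multiple will do. So the realization space is unchanged, and $(d,n)$ becomes $(d,n+1)$. Doing the same in the dual replaces $(d,n)$ by $(d+1,n+1)$. Now iterate.
\end{proof}

The third operation is the $\Delta$--$Y$ exchange. Its effect on representability was studied by Akkari and Oxley \cite{AO} and by Oxley, Semple, and Vertigan \cite{OSV}. The following lemma is a form of the invariance of the foundation of a matroid under this exchange, proved by Baker, Lorscheid, Walsh, and Zhang \cite{BLWZ}.

\begin{lemma}\label{lemma_deltay}
Let $M$ be a matroid of rank $d$ on $E$ that is realizable over $\C$. Suppose that $C=\{p,q,r\}$ is a circuit and that $E\smallsetminus C$ has rank $d$. Then there is a matroid $M'$ of rank $d+1$ on $E$ with $\mc R(M')\cong\mc R(M)$.
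\end{lemma}

\begin{proof}
View $R^d$ as the submodule of $R^{d+1}$ where the last coordinate vanishes. Call a tuple $w=(w_i)_{i\in E}$ in $R^{d+1}$ \emph{adapted} if the last coordinate of $w_i$ is $1$ for $i\in C$ and $0$ for $i\notin C$. For such a tuple, define a tuple $v=\partial w$ in $R^d$ by
\[
v_p=w_q-w_r,\qquad v_q=w_r-w_p,\qquad v_r=w_p-w_q,\qquad v_i=w_i\quad(i\notin C).
\]
The tuples that arise are exactly those with $v_p+v_q+v_r=0$. The tuple $v$ determines $w$ up to adding one vector of $R^d$ to each of $w_p,w_q,w_r$, and this change is effected by an element of $\GL_{d+1}(R)$.

Let $c\in C$, and let $K\subseteq E\smallsetminus C$ have the size required in each formula. Expanding along the last row gives
\[
[K+c]_w=\pm[K]_v,\qquad [K\cup(C-c)]_w=\pm[K+c]_v,\qquad [K\cup C]_w=\pm[K\cup(C-c)]_v.
\]
The remaining maximal minors, $[K]_w$ and $[K\cup C]_v$, vanish identically. By Lemma~\ref{lemma_circuit}, every realization of $M$ is equivalent to one of the form $\partial w$. Choose one over $\C$, and let $M'$ be the matroid of $w$. It has rank $d+1$. By the formulas, an adapted tuple $w$ over any $R$ realizes $M'$ if and only if $\partial w$ realizes $M$.

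Every realization of $M'$ is equivalent to an adapted one. Indeed, let $K\subseteq E\smallsetminus C$ be a basis of $M$, and move the vectors indexed by $K+p$ to the standard basis, with $p$ last. For $i\notin K$, the last coordinate of $w_i$ is then $\pm[K+i]$. This is a unit for $i\in C$ and zero otherwise, so we can rescale.

It remains to compare the two notions of equivalence. Let $w$ and $w'$ be adapted realizations. Suppose that $w'_i=\lambda_i g w_i$ for all $i$. Then $g$ preserves $R^d$, which is spanned by the vectors indexed by $K$. Comparing last coordinates gives $\lambda_p=\lambda_q=\lambda_r$, so $\partial w'$ is equivalent to $\partial w$. Conversely, suppose that $(\partial w')_i=\lambda_i g(\partial w)_i$ for all $i$. By Lemma~\ref{lemma_circuit}, we have $\lambda_p=\lambda_q=\lambda_r$, and after rescaling $g$ this common value is $1$. The adapted tuples $w'$ and $(\lambda_i(g\oplus1)w_i)_{i\in E}$ then have the same image under $\partial$, so $w'$ is equivalent to $w$.
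\end{proof}

The last reduction concerns initial degenerations. Corey and Luber deduced from their $12$-point example that most open Grassmannians are not sch\"on \cite[Theorem~1.4]{CL}. We use the following general statement, which is proved in the appendix.

\begin{prop}\label{prop_schon}
Let $M$ be a matroid of rank $d$ on $n$ points. If $\mc R(M)$ has a singular point at which it is a local complete intersection, then $\Gr^\circ(d,n)$ is not sch\"on.
\end{prop}

\section{Two configurations}\label{sec_configs}

This section presents the two configurations. For each, we first list all nonbases and then solve the resulting equations over an arbitrary $\C$-algebra $R$.

\subsection{A node}

Let $M_1$ be the matroid of the columns of
\[
\bordermatrix{
 & a_1&a_2&a_3&a_4&a_5&b_1&b_2&b_3&b_4&b_5\cr
 & 0&1&0&1&-1&0&2&1&1&-1\cr
 & 0&0&1&-1&1&0&-1&-2&1&-1\cr
 & 1&1&1&1&1&0&0&0&0&0\cr
 & 0&0&0&0&0&1&1&1&1&1\cr}.
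\]
The columns have the form
\begin{equation}\label{eq_planar}
a_i=(u_i;1,0),\qquad b_i=(v_i;0,1),
\end{equation}
where $u_i$ and $v_i$ are the points of the affine plane shown in Figure~\ref{fig_planes}. For any vectors of the form \eqref{eq_planar}, over any ring, the determinant of four $a$'s or of four $b$'s is zero. The other determinants are
\begin{equation}\label{eq_minors}
\begin{aligned}
[a_ia_ja_kb_l]&=\pm\det(u_j-u_i,\,u_k-u_i),\\
[b_ib_jb_ka_l]&=\pm\det(v_j-v_i,\,v_k-v_i),\\
[a_ia_jb_kb_l]&=\pm\det(u_j-u_i,\,v_l-v_k).
\end{aligned}
\end{equation}
So $M_1$ is determined by the slopes of the segments $u_iu_j$ and $v_iv_j$. All twenty are listed in Table~\ref{tab_slopes}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\coordinate (u1) at (0,0); \coordinate (u2) at (1,0); \coordinate (u3) at (0,1);
\coordinate (u4) at (1,-1); \coordinate (u5) at (-1,1);
\draw (u1)--(u2) (u3)--(u5) (u1)--(u3) (u2)--(u4) (u2)--(u5) (u3)--(u4);
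\draw[very thick] (u4)--(u5);
\foreach \p in {u1,u2,u3,u4,u5} \fill (\p) circle (1.7pt);
\node[below left] at (u1) {$u_1$}; \node[right] at (u2) {$u_2$};
\node[above] at (u3) {$u_3$}; \node[below] at (u4) {$u_4$}; \node[above] at (u5) {$u_5$};
\end{tikzpicture}
\hspace{1in}
\begin{tikzpicture}[scale=1]
\coordinate (v1) at (0,0); \coordinate (v2) at (2,-1); \coordinate (v3) at (1,-2);
\coordinate (v4) at (1,1); \coordinate (v5) at (-1,-1);
\draw (v1)--(v2) (v3)--(v5) (v1)--(v3) (v2)--(v4) (v2)--(v5) (v3)--(v4);
\draw[very thick] (v4)--(v5);
\foreach \p in {v1,v2,v3,v4,v5} \fill (\p) circle (2.5pt);
\node[above left] at (v1) {$v_1$}; \node[right] at (v2) {$v_2$};
\node[below] at (v3) {$v_3$}; \node[above] at (v4) {$v_4$}; \node[left] at (v5) {$v_5$};
\end{tikzpicture}
\caption{The two planes of $M_1$. Their common line is at infinity.}
\label{fig_planes}
\end{figure}

\begin{table}[ht]
\centering
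\begin{tabular}{|c|c|c|}
\hline
slope & segments $u_iu_j$ & segments $v_iv_j$\\ \hline
$0$ & $12,\ 35$ & $25$\\
$\infty$ & $13,\ 24$ & $34$\\
$-1/2$ & $25$ & $12,\ 35$\\
$-2$ & $34$ & $13,\ 24$\\
$-1$ & $23,\ 14,\ 15,\ 45$ & none\\
$1$ & none & $23,\ 14,\ 15,\ 45$\\ \hline
\end{tabular}
\medskip
\caption{Slopes in the two planes.}
\label{tab_slopes}
\end{table}

In each plane, the only collinear triple is $145$. Hence the nonbases of $M_1$ are the following sets, together with those obtained by interchanging the letters $a$ and $b$:
\begin{enumerate}
\item[(i)] any four of the $a_i$;
\item[(ii)] $a_1a_4a_5b_l$, for $1\le l\le5$;
\item[(iii)] $a_1a_2b_2b_5$, \ $a_3a_5b_2b_5$, \ $a_1a_3b_3b_4$, \ and \ $a_2a_4b_3b_4$.
\end{enumerate}

\begin{prop}\label{prop_node}
The scheme $\mc R(M_1)$ is isomorphic to an open subscheme of
\[
\Spec\frac{\C[\alpha,\beta]}{\big((\alpha-\beta)(\alpha\beta-1)\big)}
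\]
that contains the point $(-1,-1)$.
\end{prop}

\begin{proof}
Take a realization over $R$. First, we put it in the form \eqref{eq_planar}. The linear form $\varphi=\det(b_1,b_2,b_3,\,\cdot\,)$ vanishes on each $b_i$ and takes a unit value on each $a_i$. The reverse holds for $\psi=\det(a_1,a_2,a_3,\,\cdot\,)$. Keeping these two forms fixed, rescale the vectors so that $\varphi(a_i)=\psi(b_i)=1$ for all $i$. In the basis $a_2-a_1,\ a_3-a_1,\ a_1,\ b_1$ of $R^4$, the last two coordinates are $\varphi$ and $\psi$. The realization now has the form \eqref{eq_planar}, with
\begin{equation}\label{eq_normal}
u_1=v_1=0,\qquad u_2=(1,0),\qquad u_3=(0,1).
\end{equation}

Suppose that two realizations satisfying \eqref{eq_planar} and \eqref{eq_normal} are equivalent, say $a_i'=\lambda_iga_i$ and $b_i'=\mu_igb_i$. The form $\varphi\circ g$ vanishes on the $b_i$, so it is a multiple of $\varphi$. Hence the $\lambda_i$ are all equal, and we may assume that they equal $1$. Similarly, the $\mu_i$ have a common value $\mu$. Then $g=\operatorname{diag}(1,1,1,\mu^{-1})$, so $u'_i=u_i$ and $v'_i=\mu v_i$. Thus the only remaining freedom is to multiply all the $v_i$ by one unit.

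Next, we impose the equations. Each pair of indices lies in a triple other than $145$. By \eqref{eq_minors}, each difference $u_i-u_j$ or $v_i-v_j$ with $i\ne j$ is therefore part of a basis of $R^2$. Two such vectors have determinant zero exactly when they differ by a unit factor. We denote this equivalence relation by $\parallel$. The eight nonbases of type (iii) say that
\begin{align}
u_2&\parallel u_5-u_3, & u_3&\parallel u_4-u_2, & v_2&\parallel v_5-v_3, & v_3&\parallel v_4-v_2,\label{eq_inside}\\
u_2&\parallel v_5-v_2, & u_3&\parallel v_4-v_3, & v_2&\parallel u_5-u_2, & v_3&\parallel u_4-u_3.\label{eq_across}
\end{align}
The nonbases of type (ii) say that $\det(u_4,u_5)=\det(v_4,v_5)=0$. Since $v_2,v_3$ is a basis of $R^2$, these two equations and \eqref{eq_inside} amount to
\[
u_4=(1,\alpha),\qquad u_5=(\alpha^{-1},1),\qquad v_4=v_2+\beta v_3,\qquad v_5=\beta^{-1}v_2+v_3
\]
for units $\alpha$ and $\beta$. The element $\beta-1$ is also a unit, because
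\[
\det(v_4-v_2,\,v_5-v_2)=(\beta-1)\det(v_2,v_3).
\]

By the last two conditions of \eqref{eq_across}, there is a unique rescaling of the $v_i$ after which
\[
v_2=(1-\alpha,\ \alpha),\qquad v_3=y\cdot(1,\ \alpha-1)
\]
for some unit $y$. The second condition of \eqref{eq_across} says that the first coordinate of $v_2+(\beta-1)v_3$ vanishes, that is,
\[
y=\frac{\alpha-1}{\beta-1}.
\]
The first condition says that the second coordinate of $(1-\beta)v_2+\beta v_3$ vanishes. After multiplying by $\beta-1$, this reads
\[
0=\beta(\alpha-1)^2-\alpha(\beta-1)^2=(\alpha-\beta)(\alpha\beta-1).
\]

Conversely, let $(\alpha,\beta)$ be a solution of this equation for which $\alpha\beta(\beta-1)$ is a unit. The formulas above define ten vectors whose nonbasis minors all vanish. They form a realization of $M_1$ exactly when the basis minors are units, which is an open condition. It holds at $\alpha=\beta=-1$, where we recover the matrix defining $M_1$.
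\end{proof}

The branches $\alpha=\beta$ and $\alpha\beta=1$ have slopes $1$ and $-1$ at $(-1,-1)$, so this point is an ordinary node.

\begin{rmk}
The five points $v_i$ are a linear image of the five points $u_i$. Had we taken $v_i=u_i$, the segments of slope $-1$ would also have matched, and the resulting equations would have removed the singularity. The linear map we use permutes the slopes $0,\infty,-1/2,-2$ but moves the slope $-1$.
\end{rmk}

\subsection{Two double points}

Let $\omega$ be a primitive cube root of unity. Let $M_2$ be the matroid of the columns of
\[
\bordermatrix{
 & a_0&a_1&a_2&b_0&b_1&b_2&c_0&c_1&c_2&o\cr
x_0 & 1&0&0&1&0&0&-2\omega&\omega&1&1\cr
x_1 & 0&1&0&0&1&0&1&-2\omega&\omega&\omega\cr
x_2 & 0&0&1&0&0&1&\omega&1&-2\omega&\omega^2\cr
z & 0&0&0&1&1&1&1&1&1&0\cr}.
\]
Indices in this subsection are taken modulo $3$. The cyclic permutation of the coordinates $x_0,x_1,x_2$ shifts the indices of $a_j,b_j,c_j$ and multiplies $o$ by a scalar, so it induces an automorphism of $M_2$.

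\begin{lemma}\label{lemma_nonbases}
The matroid $M_2$ has exactly $15$ nonbases. They are
\[
oa_0a_1a_2,\qquad ob_0b_1b_2,\qquad oc_0c_1c_2,
\]
and, for each $j$,
\[
a_jb_ja_{j+1}b_{j+1},\qquad oa_jb_jc_j,\qquad a_jb_{j+1}a_{j+2}c_j,\qquad b_ja_{j+1}c_jc_{j+1}.
\]
\end{lemma}

\begin{proof}
Put $s=x_0+x_1+x_2$ and $y=x_0+\omega x_1+\omega^2x_2$.

First, consider the $4$-subsets containing $o$. The linear forms $s,y,z$ are independent and vanish on $o$, so projection from $o$ is given by $(z/s,\,y/s)$. It sends
\[
a_j\mapsto(0,\omega^j),\qquad b_j\mapsto(1,\omega^j),\qquad c_j\mapsto\Big(\frac1{1-\omega},\,\omega^j\Big).
\]
These are nine distinct points on three vertical lines. The line through the images of $a_i$ and $b_j$ meets the third vertical line at height $\omega^i+(\omega^j-\omega^i)/(1-\omega)$. For $j=i,\ i+1,\ i+2$, this equals $\omega^i,\ 0,\ -\omega^{i+1}$, and only the first is a cube root of unity. So the collinear triples are the three vertical ones and the three horizontal ones. They give the six listed nonbases containing $o$.

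We sort the other $4$-subsets by the number of $c_j$ that they contain.

\emph{None.} The linear relations among the $a_j$ and $b_j$ are $\sum_j\lambda_j(b_j-a_j)=0$ with $\sum_j\lambda_j=0$. So the dependent $4$-subsets are the sets $a_jb_ja_{j+1}b_{j+1}$.

\emph{One.} By symmetry, suppose it is $c_0$. Any three of the $a_j$ and $b_j$ span one of the eleven planes
\[
x_k=0,\qquad z=0,\qquad z=s,\qquad z=x_k,\qquad z=s-x_k.
\]
At $c_0$ we have $z=1$ and $s=1-\omega$. The values of $x_k$ are $-2\omega,\ 1,\ \omega$, and those of $s-x_k$ are $1+\omega,\ -\omega,\ 1-2\omega$. So $c_0$ lies only on the plane $z=x_1$, which gives the nonbasis $a_0b_1a_2c_0$.

\emph{Two.} By symmetry, suppose they are $c_0$ and $c_1$. The line through them is cut out by
\[
\varphi=s-(1-\omega)z,\qquad \psi=x_0+(1-\omega)x_2-z.
\]
We have $\varphi(a_j)=1$ and $\varphi(b_j)=\omega$. The values of $\psi/\varphi$ at $a_0,a_1,a_2,b_0,b_1,b_2$ are
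\[
1,\qquad 0,\qquad 1-\omega,\qquad 0,\qquad -\omega^2,\qquad -1.
\]
The only repetition is at $a_1$ and $b_0$, which gives the nonbasis $b_0a_1c_0c_1$.

\emph{Three.} Since $\varphi(c_2)=0$ and $\psi(c_2)\ne0$, the $c_j$ span the plane $\varphi=0$. This plane contains no $a_j$ or $b_j$.
\end{proof}

\begin{prop}\label{prop_double}
We have $\mc R(M_2)\cong\Spec\C[t]/(t^2+t+1)^2$.
\end{prop}

\begin{proof}
Any two of the nonbases share at most two points, so each of them is a circuit. Take a realization over $R$. The vectors $a_0,a_1,a_2,b_0$ form a basis of $R^4$. By Lemma~\ref{lemma_circuit}, after rescaling the vectors we have
\[
b_1=b_0-a_0+a_1,\qquad b_2=b_0-\mu a_0+a_2
\]
for some unit $\mu$. The equation $[a_1b_1a_2b_2]=0$ gives $\mu=1$. So $h=b_j-a_j$ is independent of $j$, and in the basis $a_0,a_1,a_2,h$, the first six vectors are the first six columns of the matrix defining $M_2$. A linear map that multiplies each of these six vectors by a unit is a scalar. Thus the only remaining freedom is to rescale $o$ and the $c_j$.

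The nonbases $oa_0a_1a_2$ and $ob_0b_1b_2$ say that
\[
o=\gamma_0a_0+\gamma_1a_1+\gamma_2a_2,\qquad \gamma_0+\gamma_1+\gamma_2=0.
\]
The $\gamma_j$ are units by Lemma~\ref{lemma_circuit}. We scale $o$ so that
\[
(\gamma_0,\gamma_1,\gamma_2)=(1,\ t,\ -1-t).
\]
By the same lemma applied to $oa_jb_jc_j$, there is a unique rescaling of $c_j$ after which
\[
c_j=o+\alpha_ja_j+\beta_jb_j
\]
for some $\alpha_j,\beta_j\in R$. The nonbasis $a_jb_{j+1}a_{j+2}c_j$ says that $z=x_{j+1}$ at $c_j$, that is, $\beta_j=\gamma_{j+1}$. Modulo $b_j$ and $a_{j+1}$ we have $b_{j+1}\equiv-a_j$, and hence $c_{j+1}-c_j\equiv-(\alpha_j+\beta_{j+1})a_j$. Therefore
\[
[b_ja_{j+1}c_jc_{j+1}]=\pm(\alpha_j+\beta_{j+1})\gamma_{j+2},
\]
and this minor vanishes exactly when $\alpha_j=-\gamma_{j+2}$.

All ten vectors are now determined by $t$, and we have used every nonbasis except $oc_0c_1c_2$. Put $\delta_j=\gamma_{j+1}-\gamma_{j+2}$, so that
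\[
c_j-o=\delta_ja_j+\gamma_{j+1}h,\qquad (\delta_0,\delta_1,\delta_2)=(2t+1,\ -t-2,\ 1-t).
\]
Up to sign, the last minor is
\begin{align*}
\sum_j\gamma_j\gamma_{j+1}\delta_{j+1}\delta_{j+2}
&=t(t+2)(t-1)+t(t^2-1)(2t+1)+(t+1)(2t+1)(t+2)\\
&=2t^4+4t^3+6t^2+4t+2\\
&=2(t^2+t+1)^2.
\end{align*}
So $\mc R(M_2)$ is the open subscheme of $\Spec\C[t]/(t^2+t+1)^2$ on which the basis minors are units. At $t=\omega$ we recover the matrix defining $M_2$, up to scaling its columns. At $t=\omega^2$ we obtain the complex conjugate matrix, which has the same matroid. So the open subscheme is the whole scheme.
\end{proof}

\begin{rmk}
The square can be predicted without expanding. The last minor is a quartic form on the plane $\gamma_0+\gamma_1+\gamma_2=0$, and it is invariant under cyclic permutation of the $\gamma_j$. In coordinates $X,Y$ on which this permutation acts by $\omega$ and $\omega^2$, the only invariant monomial of degree $4$ is $X^2Y^2$.
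\end{rmk}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm_examples}]
The rank $4$ case of (1) is Proposition~\ref{prop_node}. The set $\{a_1,a_4,a_5\}$ is a circuit of $M_1$, and its complement contains the basis $a_2b_1b_2b_3$. So Lemma~\ref{lemma_deltay} gives the rank $5$ case. Part (2) is Proposition~\ref{prop_double}.
\end{proof}

We combine these examples with the following known results.

\begin{thm}[Corey--Luber]\label{thm_known}
\leavevmode
\begin{enumerate}
\item If $M$ has rank $3$ and at most $11$ points, or rank $4$ and at most $9$ points, then $\mc R(M)$ is smooth or empty \cite[Theorems~1.1 and~1.3]{CL}.
\item There is a matroid of rank $3$ on $12$ points whose realization space has nodal singularities \cite[Theorem~1.2]{CL}.
\item There is a matroid of rank $3$ on $12$ points whose realization space is isomorphic to $\Spec\C[x]/(x^2-2)^2$. It is the matroid denoted $M_0$ in \cite{KL}.
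\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lemma_grow}(1), the same schemes occur as realization spaces for $(d,n)$ and for $(n-d,n)$. We first assume that $d\le n-d$.

Suppose that $(d-2)(n-d-2)\le6$. Then $d=2$, or $d=3$ and $n\le11$, or $d=4$ and $n\le9$. Theorem~\ref{thm_known}(1) covers the last two cases. A matroid of rank at most $2$ becomes uniform after deleting its loops and all but one point of each parallel class. These deletions do not change the realization space. A uniform matroid has no nonbases, so its realization space is open in an affine space and hence smooth.

Now suppose that $(d-2)(n-d-2)\ge7$. There are three cases.
\begin{itemize}
\item If $d=3$, then $n\ge12$. By Lemma~\ref{lemma_grow}(2), the schemes in Theorem~\ref{thm_known}(2) and (3) occur for $(d,n)$.
\item If $d\ge4$ and $n-d\ge6$, then by Lemma~\ref{lemma_grow}(2), both schemes in Theorem~\ref{thm_examples} occur for $(d,n)$.
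\item Otherwise $(d,n)=(5,10)$, and the nodal curve of Theorem~\ref{thm_examples}(1) occurs.
\end{itemize}
This proves (1) and (2). In every case, and therefore also for the dual pair, we have found a realization space with a node. A node is a hypersurface singularity, so Proposition~\ref{prop_schon} gives (3).

Finally, if $n\le9$, then either $\min(d,n-d)\le2$ or $(d-2)(n-d-2)\le6$. So every realization space on at most $9$ points is smooth, while $\mc R(M_2)$ is non-reduced.
\end{proof}

\section{Questions for future research}\label{sec_q}

Theorem~\ref{thm_main} settles the existence of singular realization spaces for every pair $(d,n)$. Some finer questions near the threshold remain.

\begin{question}[rank $5$]
Is there a matroid of rank $5$ on $10$ points with non-reduced realization space? This is the only pair $(d,n)$ for which the existence of such a matroid is undecided. Lemma~\ref{lemma_deltay} does not apply to $M_2$, which has no three collinear points.
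\end{question}

\begin{question}[the last five Grassmannians]
Is $\Gr^\circ(d,n)$ sch\"on when $(d,n)$ is one of
\[
(3,9),\quad(3,10),\quad(3,11),\quad(4,8),\quad(4,9)?
\]
These are the remaining cases of \cite[Question~1.5]{CL}. All of their matroid strata are smooth, so Proposition~\ref{prop_schon} cannot decide them.
\end{question}

\begin{question}[other singularities]
Which singularities occur on realization spaces of matroids with $10$ points? In particular, can an irreducible realization space on $10$ points be reduced and singular?
\end{question}

\section{Appendix}

Here we prove Proposition~\ref{prop_schon}. A general relation between initial degenerations and matroid strata was found by Corey \cite[Theorem~1.1]{Corey}, who embeds each initial degeneration in an inverse limit of strata. We need only one weight vector for each matroid, and for that vector we compute the degeneration directly. We use the deformation to the normal cone, for which see \cite[Chapter~5 and Appendix~B.7]{Fulton}.

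Let $M$ be a matroid of rank $d$ on $n$ points that is realizable over $\C$. Fix a basis $B$, and normalize the Pl\"ucker coordinates so that $[B]=1$. The coordinate ring $A$ of $\Gr^\circ(d,n)$ is generated by the functions $[I]^{\pm1}$.

\begin{defn}
Let $w=(w_I)$ be an integer vector indexed by the $d$-subsets, with $w_B=0$. Put $y_I=t^{-w_I}[I]$, and let $A_w\subseteq A[t^{\pm1}]$ be the $\C[t]$-subalgebra generated by the elements $y_I^{\pm1}$. The \emph{initial degeneration} of $\Gr^\circ(d,n)$ at $w$ is
\[
\init_w\Gr^\circ(d,n)=\Spec A_w/tA_w.
\]
This is the scheme cut out in the torus by the terms of lowest $w$-weight of the equations of $\Gr^\circ(d,n)$.
\end{defn}

From now on, $w$ is the \emph{corank vector} of $M$, given by $w_I=d-\rk(I)$. Let $U=\Spec S$ be the open subset of the Grassmannian where $[I]\ne0$ for every basis $I$ of $M$. Let $J\subseteq S$ be the ideal generated by the nonbasis minors, so that $\Gr(M)=\Spec S/J$.

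\begin{lemma}\label{lemma_order}
For every $d$-subset $I$, we have $[I]\in J^{w_I}$. For every maximal ideal $\mathfrak m$ of $S$ containing $J$, we have $[I]\notin\mathfrak m^{w_I+1}$.
\end{lemma}

\begin{proof}
Put $k=w_I$. The case $k=0$ is clear. Choose a basis $B'$ of $M$ with $\#(B'\cap I)=\rk(I)$. The set $U$ is open in the affine chart $[B']\ne0$, whose coordinates are
\[
x'_{bi}=\pm\frac{[B'-b+i]}{[B']},\qquad b\in B',\ i\notin B'.
\]
Up to sign, $[I]/[B']$ is the determinant of the $k\times k$ matrix $(x'_{bi})$ with $b\in B'\smallsetminus I$ and $i\in I\smallsetminus B'$. For such $b$ and $i$, the set $B'-b+i$ contains the dependent set $(B'\cap I)+i$. So each entry of this matrix lies in $J$, which proves the first claim. The entries are distinct coordinates that vanish at $\mathfrak m$. Their determinant therefore vanishes there to order exactly $k$.
\end{proof}

Let $N=\Spec\bigoplus_{k\ge0}J^k/J^{k+1}$ be the normal cone to $\Gr(M)$ in $U$. Let $\bar y_I$ be the class of $[I]$ in $J^{w_I}/J^{w_I+1}$, viewed as a function on $N$.

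\begin{lemma}\label{lemma_cone}
The scheme $\init_w\Gr^\circ(d,n)$ is isomorphic to the open subscheme of $N$ on which every $\bar y_I$ is invertible.
\end{lemma}

\begin{proof}
Let $T=S[t,\,t^{-1}J]\subseteq A[t^{\pm1}]$ be the extended Rees algebra of $J$, so that $N=\Spec T/tT$. By Lemma~\ref{lemma_order}, each $y_I$ lies in $T$, and its class modulo $t$ is $\bar y_I$. It suffices to show that $A_w$ is the ring obtained from $T$ by inverting all the $y_I$.

That ring contains $A_w$, so we need only check that $T\subseteq A_w$. The algebra $S$ is generated by the elements $[I]=t^{w_I}y_I$, together with $[I]^{-1}=y_I^{-1}$ for bases $I$. Thus $S\subseteq A_w$. If $I$ is a nonbasis, then $w_I\ge1$, so $t^{-1}[I]=t^{w_I-1}y_I$ lies in $A_w$. Thus $t^{-1}J\subseteq A_w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_schon}]
By \eqref{eq_torus}, the stratum $\Gr(M)$ has a singular closed point $\xi$ at which it is a local complete intersection. Let $\mathfrak m\subseteq S$ be its maximal ideal. Since $U$ is smooth, the embedding $\Gr(M)\subseteq U$ is regular near $\xi$. So $N\to\Gr(M)$ is a vector bundle near $\xi$, and $N$ is singular at every point of the fiber
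\[
N_\xi=\Spec\bigoplus_{k\ge0}J^k/\mathfrak mJ^k.
\]
This fiber is an affine space. Since $\mathfrak mJ^k\subseteq\mathfrak m^{k+1}$, Lemma~\ref{lemma_order} shows that each $\bar y_I$ restricts to a nonzero polynomial on it. Hence there is a point of $N_\xi$ at which no $\bar y_I$ vanishes. By Lemma~\ref{lemma_cone}, it is a singular point of $\init_w\Gr^\circ(d,n)$.
\end{proof}

\end{document}
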